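\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[A nonisolated first inhomogeneous minimum]{The first inhomogeneous
minimum of a norm form need not be isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Barnes and Swinnerton-Dyer conjectured in 1952 that the inhomogeneous
  minimum of a rational indefinite binary quadratic form is rational and
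  isolated. We show that the corresponding statement for norm forms of
  degree four is false: infinitely many quartic CM fields contain a full
  module whose inhomogeneous minimum is not isolated. In these examples
  the set of extremal points is countable. For every field of unit rank
  one that is not a CM field we prove, in contrast, that the minimum is
  isolated exactly when the extremal set is countable. In degrees two and
  three we also prove that the extremal set always has Hausdorff
  dimension zero. The examples come from three periodic orbits with the
  same minimum, the first of which is left in a direction tangent to a
  level set of the norm.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction} \label{sec:intro}
Let $K$ be a number field and let $\Lambda$ be a \emph{full module} in
$K$, that is, the $\Z$-span of a basis of $K$ over $\Q$. Write $N$ for the
absolute value of the norm, extended to $V = K \otimes_{\Q} \R$. For a
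point $x$ of the torus $V/\Lambda$, let $m(x)$ be the infimum of $N(w)$
over the representatives $w \in V$ of $x$. The \emph{inhomogeneous
minimum} and the \emph{extremal set} of $\Lambda$, or of the norm form
attached to a basis of $\Lambda$, are
\[
  M(\Lambda) = \max_{x \in V/\Lambda} m(x),\qquad
  E(\Lambda) = \{x \in V/\Lambda \colon m(x) = M(\Lambda)\}.
\]
The minimum is \emph{isolated} if the supremum of $m$ outside $E(\Lambda)$
is less than $M(\Lambda)$. Points of $K/\Lambda$ are called
\emph{rational}. When $\Lambda$ is the ring of integers $\mathcal{O}_{K}$,
the number $M(\Lambda)$ is the Euclidean minimum of $K$.

Barnes and Swinnerton-Dyer~\cite{BSD2} conjectured that, for real
quadratic $K$, the minimum is always rational, taken at a rational point,
and isolated (see also~\cite{McGown,Ramsey}). They proved that an isolated
minimum is rational~\cite[Theorem~M]{BSD2}. Godwin~\cite{Godwin} found
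that the second minimum of $\Q(\sqrt{23})$ is not isolated, but the
conjecture on the first minimum is still open. The known results in higher
degree point in the same direction as the conjecture. Cerri~\cite{Cerri}
proved that $M(\mathcal{O}_{K})$ is rational when the unit rank is at
least two, and isolated when in addition $K$ is not a CM field. Shapira
and Wang~\cite{ShapiraWang} proved isolation for CM fields of unit rank at
least three. Both proofs depend on the rigidity of several commuting
automorphisms of a torus, which is not available in unit rank one.

For weighted norms the situation is different. Cavallar and
Lemmermeyer~\cite{CL} showed that a weighted minimum can be irrational and
not isolated. Cardon~\cite{Cardon} recently determined the Euclidean
window of the prime above $2$ in $\Z[\sqrt{14}]$, and he found that its
upper endpoint is governed by an orbit joining two periodic orbits. We
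study such orbits for the norm itself, where there is no weight to adjust.
Our main result gives, as far as we know, the first norm forms of positive
unit rank whose first minimum is not isolated.

\begin{theorem} \label{thm:main}
  There are infinitely many quartic CM fields that contain a full module
  $\Lambda$ for which $M(\Lambda)$ is not isolated. The module can be
  chosen so that $E(\Lambda)$ is countable and contains a rational point.
\end{theorem}

The fields of unit rank one are the real quadratic, the complex cubic, and
the totally complex quartic fields. The next theorem shows that, among
these, only the CM fields can have examples of this kind.

\begin{theorem} \label{thm:countable}
  Let $K$ be a field of unit rank one that is not a CM field, and let
  $\Lambda$ be a full module in $K$. Then $M(\Lambda)$ is isolated if and
  only if $E(\Lambda)$ is countable. In that case $E(\Lambda)$ contains a
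  rational point and $M(\Lambda) \in \Q$. If moreover $K$ has a complex
  place, then $E(\Lambda)$ is a finite set of rational points.
\end{theorem}

In the quadratic case $E(\Lambda)$ can be infinite
\cite[Theorem~7]{BSD1}. It is, however, always small.

\begin{theorem} \label{thm:dimension}
  If $\Lambda$ is a full module in a real quadratic or complex cubic
  field, then $E(\Lambda)$ has Hausdorff dimension zero.
\end{theorem}

Thus a binary form can violate the conjecture of Barnes and
Swinnerton-Dyer only if its extremal set is an uncountable set of
dimension zero. We do not exclude this possibility, so the conjecture for
binary forms is not settled here. Nor does Theorem~\ref{thm:main} decide
the question for the particular module $\mathcal{O}_{K}$.

\subsection{The plan of the proof} \label{sec:plan}
A unit of infinite order that preserves $\Lambda$ acts on the torus and
preserves $m$. Suppose that a periodic extremal point has a representative
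$w$ with $N(w) = M(\Lambda)$. At a real place, a small displacement of $w$
either raises or lowers the norm to first order. At a complex place, the
displacement can also be perpendicular to $w$, and then it raises the norm
only to second order. In a CM field the unit can be taken to be real, so
that it preserves the perpendicular direction.

We construct three periodic extremal points $P_{1}$, $P_{2}$, $P_{3}$, an
extremal orbit that leaves $P_{1}$ in the perpendicular direction and
tends to $P_{2}$, and an extremal orbit from $P_{2}$ to $P_{3}$. Now
consider an orbit that leaves $P_{1}$, stays near $P_{2}$ for $h$ periods,
and then goes to $P_{3}$. The second passage tilts the direction of the
first by an angle that is exponentially small in $h$. The tilt lowers the
norm, so the minimum of the orbit is less than $M(\Lambda)$, and it tends
to $M(\Lambda)$ as $h \to \infty$.

\subsection{Why the three minima can be made equal} \label{sec:why}
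The argument needs the exact equalities
$m(P_{1}) = m(P_{2}) = m(P_{3})$ and exact perpendicularity, and it needs
all other points of the torus to have minimum at most this common value.
We write $K = F(\sqrt{-\delta})$ and take for $\Lambda$ the tensor product
of a plane lattice with a module in the real quadratic field $F$. The
smallest representative of $P_{1}$ is purely imaginary and the
displacement toward $P_{2}$ is real, which gives perpendicularity for
every $\delta$. A symmetry of a continued fraction gives
$m(P_{1}) = m(P_{3})$. The remaining equality says that a certain element
of $F$ has norm $1$. Such elements are dense in $\R$, so one real
parameter is still free. We use it to reduce the comparison with all other
points to a table of fifteen rational numbers. No computer calculation is
used.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the notation and the standard facts that
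we need. The modules are defined in \S\ref{sec:modules}, and their
extremal and nearly extremal points are studied in \S\ref{sec:extremal}.
Section~\ref{sec:nonCM} treats the fields that are not CM fields. The
three theorems are proved in \S\ref{sec:proofs}, and
\S\ref{sec:questions} lists what remains open.

\section{Preliminaries} \label{sec:prelim}
Throughout the paper $K$ has unit rank one. We write $M = M(\Lambda)$ and
$E = E(\Lambda)$.

\subsection{The action of a unit} \label{sec:unit}
We have $V = K_{1} \times K_{2}$, where each $K_{i}$ is $\R$ or $\C$, and
$N(w) = |w_{1}|^{n_{1}}|w_{2}|^{n_{2}}$ with $n_{i} = [K_{i}:\R]$. We
measure distances with $\|w\| = \max\{|w_{1}|,|w_{2}|\}$. Fix a unit
$\eps$, positive at the real places, with $\eps\Lambda = \Lambda$ and
$|\eps_{1}| > 1 > |\eps_{2}|$. Multiplication by $\eps$ is a hyperbolic
automorphism $T$ of $V/\Lambda$, and its periodic points are the rational
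points.

The function $m$ is $T$-invariant and upper semicontinuous, so $E$ is
nonempty, compact, and invariant. The norms of the representatives of a
rational point are rational numbers with a common denominator. Hence at a
rational point $m$ is rational and is the norm of a representative.
Finally, there is a constant $C_{0}$ such that
\begin{equation} \label{eq:balance}
  N(w) \leq M \quad\Longrightarrow\quad
  \|\eps^{k}w\| \leq C_{0} \text{ for some } k \in \Z.
\end{equation}
Indeed, a power of $\eps$ makes the two coordinates comparable if both are
nonzero, and makes $w$ arbitrarily small otherwise.

\subsection{Connections and chains} \label{sec:chains}
We use without comment that $T$ is expansive and has the shadowing
property~\cite{KH}. In particular, each periodic orbit has a neighborhood
that contains no other full orbit.

A \emph{connection} from a periodic point $p$ to a periodic point $q$ is a
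nonperiodic point $y \in E$ such that $\dist(T^{k}y,T^{k}p) \to 0$ as
$k \to -\infty$ and $\dist(T^{k}y,T^{k}q) \to 0$ as $k \to \infty$. Then
$p,q \in E$, and $y$ lies on both $p + (K_{1} \times 0)$ and
$q + (0 \times K_{2})$. Hence every representative of $y$ has the form
\begin{equation} \label{eq:connection}
  (\tilde{q}_{1},\tilde{p}_{2})
  = \tilde{p} + (\Delta_{1},0) = \tilde{q} - (0,\Delta_{2}),
  \qquad \Delta = \tilde{q} - \tilde{p} \neq 0,
\end{equation}
where $\tilde{p},\tilde{q} \in K$ represent $p$ and $q$. So there are only
countably many connections. A \emph{cycle} is a sequence of periodic
orbits $O_{0},\ldots,O_{l} = O_{0}$, with $l \geq 1$, such that there is a
connection from a point of each orbit to a point of the next.

An \emph{$r$-chain} is a finite sequence $y_{0},\ldots,y_{l}$ with
$l \geq 1$ and $\dist(Ty_{i},y_{i+1}) < r$. A nonempty compact invariant
set $Y$ is \emph{chain transitive} if, for each $r > 0$, any two of its
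points are joined by an $r$-chain in $Y$. A finite chain transitive set is
one periodic orbit, and a decreasing intersection of chain transitive sets
is chain transitive. If $\dist(Ty_{i},y_{i+1}) \to 0$, then the set of
limit points of $(y_{i})_{i \geq 0}$ is chain transitive~\cite{HSZ}. In
particular the forward and backward limit sets of a point are chain
transitive.

\section{The modules and the coding of their points} \label{sec:modules}
In this section we define $K$ and $\Lambda$, and we describe points of the
torus by sequences of signs and digits. The coding is a two-dimensional
form of the expansions along a continued fraction used by Barnes and
Swinnerton-Dyer~\cite{BSD3} and by Pinner~\cite{Pinner}. Our digits play
the part of the labels in~\cite{Cardon}.

\subsection{The field $F$ and the module} \label{sec:F}
Let $n$ be a sufficiently large integer, and put $a = 95n$ and $b = 114n$.
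For $k \in \Z$ let
\[
  a_{k} =
  \begin{cases}
    b & \text{if } k \equiv 0,1 \pmod{4}, \\
    a & \text{if } k \equiv 2,3 \pmod{4},
  \end{cases}
  \qquad \omega_{k} = \frac{b}{a_{k}} \in \Bigl\{1,\frac{6}{5}\Bigr\}.
\]
Define the continued fractions $\alpha_{k} = [0;a_{k},a_{k+1},\ldots]$ and
$\beta_{k} = [0;a_{k-1},a_{k-2},\ldots]$. They have period $4$ in $k$, and
\[
  \alpha_{k} = \frac{1}{a_{k} + \alpha_{k+1}},\qquad
  \beta_{k+1} = \frac{1}{a_{k} + \beta_{k}},\qquad
  \alpha_{k} = \beta_{2-k}.
\]
The last identity holds because $a_{1-k} = a_{k}$. Put
\[
  \theta = \alpha_{0}\alpha_{1}\alpha_{2}\alpha_{3}
  = \beta_{0}\beta_{1}\beta_{2}\beta_{3} = O(b^{-4}).
\]
Let $F$ be the real quadratic field $\Q(\alpha_{0})$, and denote its
conjugation by a prime. Galois's theorem on purely periodic continued
fractions gives $\alpha_{k}' = -1/\beta_{k}$, and so
$\theta' = 1/\theta$.

Let
\[
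  \Gamma = \{(X,Y) \in \Z^{2} \colon X \equiv Y \pmod{2}\},\qquad
  \Lambda = \Gamma + \alpha_{0}\Gamma \subset F^{2}.
\]
A totally positive $\delta \in F$ will be chosen in \S\ref{sec:delta}. We
identify $F^{2}$ with the CM field $K = F(\sqrt{-\delta})$ by
$(X,Y) \mapsto X + Y\sqrt{-\delta}$, which makes $\Lambda$ a full module
in $K$. On $\R^{2}$ we use the forms
\[
  Q = X^{2} + \delta Y^{2},\qquad Q' = X^{2} + \delta'Y^{2},\qquad
  Q_{0} = X^{2} + 19Y^{2}.
\]

An element of $V$ is uniquely of the form
$1 \otimes p_{0} + \alpha_{0} \otimes p_{-1}$ with
$p_{0},p_{-1} \in \R^{2}$. We identify it with the solution
$p = (p_{k})_{k \in \Z}$ of
\begin{equation} \label{eq:recurrence}
  p_{k+1} = a_{k}p_{k} + p_{k-1}.
\end{equation}
A point $x$ of $V/\Lambda$ is then a solution $(x_{k})$
of~\eqref{eq:recurrence} in $\R^{2}/\Gamma$. For any $k$, a representative
of $x$ is specified by arbitrary lifts $p_{k}$ and $p_{k-1}$ of $x_{k}$
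and $x_{k-1}$. Put
\[
  u_{k} = p_{k} + \alpha_{k}p_{k-1},\qquad
  s_{k} = p_{k-1} - \beta_{k}p_{k}.
\]
Then $u_{k+1} = u_{k}/\alpha_{k}$ and $s_{k+1} = -\beta_{k+1}s_{k}$. Since
$1 + \alpha_{k+1}\beta_{k+1}
= (1 + \alpha_{k}\beta_{k})\beta_{k+1}/\alpha_{k}$, the \emph{value}
\begin{equation} \label{eq:value}
  \cN(p) = \frac{Q(u_{k})\,Q'(s_{k})}{(1 + \alpha_{k}\beta_{k})^{2}}
\end{equation}
does not depend on $k$. Also
$N(p) = Q(u_{0})\,Q'(p_{0} + \alpha_{0}'p_{-1})
= \beta_{0}^{-2}Q(u_{0})Q'(s_{0})$, so $\cN$ is a positive constant
multiple of $N$. We write $\mu$ for the same multiple of $m$.

\subsection{Signs, digits, and corners} \label{sec:digits}
With respect to $Q_{0}$, the Voronoi cell of $\Gamma$ is the hexagon whose
vertices are
\[
  \kappa_{0} = \Bigl(0,\frac{10}{19}\Bigr),\qquad
  \kappa_{+} = \Bigl(1,-\frac{9}{19}\Bigr),\qquad
  \kappa_{-} = \Bigl(-1,-\frac{9}{19}\Bigr)
\]
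and their negatives. At each vertex $Q_{0}$ equals $R = 100/19$. The three
vectors $\kappa_{i}$ are the shortest vectors of $\kappa_{0} + \Gamma$.
Note that $a\kappa_{0} = (0,50n)$ and $b\kappa_{0} = (0,60n)$ lie in
$\Gamma$.

Let $\sigma_{k} \in \{\pm 1\}$, put $\tau_{k} = \sigma_{k}\sigma_{k-1}$,
and let $(e_{k})$ be a bounded sequence in $\R^{2}$. Define the
\emph{digits} $d_{k} \in \R^{2}$ by
\begin{equation} \label{eq:digits}
  a_{k}e_{k} = d_{k} + \tau_{k+1}e_{k+1} - \tau_{k}e_{k-1}.
\end{equation}
Since $a_{k}\kappa_{0} \in \Gamma$, the sequence
$x_{k} = \sigma_{k}(\kappa_{0} + e_{k}) + \Gamma$
solves~\eqref{eq:recurrence} if and only if
\begin{equation} \label{eq:coset}
  d_{k} \in (\tau_{k+1} - \tau_{k})\kappa_{0} + \Gamma\qquad(k \in \Z).
\end{equation}
Conversely, given signs $\tau_{k}$ and bounded digits
satisfying~\eqref{eq:coset}, equation~\eqref{eq:digits} has a unique
bounded solution by the contraction principle, because $a_{k} > 2$. We say
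that $(\tau_{k},d_{k})$ \emph{codes} the resulting point $x$, which is
determined up to sign. We will only use digits bounded by an absolute
constant, and all implied constants in \S\S\ref{sec:modules}
and~\ref{sec:extremal} are absolute. Thus
$e_{k} = d_{k}/a_{k} + O(b^{-2})$.

For $i,j \in \{0,+,-\}$, the \emph{corner $(i,j)$ at time $k$} is the
representative of $x$ with
\[
  p_{k} = \sigma_{k}(\kappa_{i} + e_{k}),\qquad
  p_{k-1} = \sigma_{k-1}(\kappa_{j} + e_{k-1}).
\]
Up to signs that do not affect its value, this corner has
\begin{equation} \label{eq:corner}
  u_{k} = \kappa_{i} + \tau_{k}\alpha_{k}\kappa_{j} + U_{k},\qquad
  s_{k} = \kappa_{j} - \tau_{k}\beta_{k}\kappa_{i} + S_{k},
\end{equation}
where $U_{k} = e_{k} + \tau_{k}\alpha_{k}e_{k-1}$ and
$S_{k} = e_{k-1} - \tau_{k}\beta_{k}e_{k}$. By~\eqref{eq:digits},
\begin{equation} \label{eq:US}
  U_{k} = \alpha_{k}(d_{k} + \tau_{k+1}U_{k+1}),\qquad
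  S_{k+1} = \beta_{k+1}(d_{k} - \tau_{k}S_{k}).
\end{equation}
So $U_{k}$ is a convergent series in $d_{k},d_{k+1},\ldots$, and $S_{k}$
is a convergent series in $d_{k-1},d_{k-2},\ldots$. We record one special
case. If $k \equiv 2 \pmod{4}$, if
$\tau_{k} = \cdots = \tau_{k+4} = -1$, and if
$d_{k} = d_{k+1} = d_{k+2} = 0$, then
\begin{equation} \label{eq:period}
  U_{k} = \theta(U_{k+4} - d_{k+3}),\qquad
  S_{k+4} = \theta S_{k} + \beta_{2}d_{k+3}.
\end{equation}

\subsection{Three periodic points and the number $\delta$}
\label{sec:delta}
Define points by the following codes.
\begin{itemize}
  \item[$P_{1}$:] all $\tau_{k} = -1$ and all $d_{k} = 0$.
  \item[$P_{2}$:] all $\tau_{k} = -1$, with $d_{k} = (2,0)$ for
    $k \equiv 1 \pmod{4}$ and $d_{k} = 0$ otherwise.
  \item[$P_{3}$:] all $\tau_{k} = 1$ and all $d_{k} = 0$.
\end{itemize}
Let $\mu_{0}$ be the value of the corner $(0,0)$ of $P_{1}$ at time $2$,
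which has
\begin{equation} \label{eq:P1}
  u_{2} = (1 - \alpha_{2})\kappa_{0},\qquad
  s_{2} = (1 + \beta_{2})\kappa_{0}.
\end{equation}
For $P_{2}$ and $k \equiv 2 \pmod{4}$, equation~\eqref{eq:period} shows
that $U_{k}$ and $S_{k}$ equal
\[
  U^{*} = \Bigl(-\frac{2\theta}{1 - \theta},\,0\Bigr),\qquad
  S^{*} = \Bigl(\frac{2\beta_{2}}{1 - \theta},\,0\Bigr).
\]
Hence the corner $(-,-)$ of $P_{2}$ at time $2$ has the coordinates
\begin{equation} \label{eq:P2}
  u^{*} = (1 - \alpha_{2})\kappa_{-} + U^{*},\qquad
  s^{*} = (1 + \beta_{2})\kappa_{-} + S^{*}.
\end{equation}

The numbers $\gamma/\gamma'$ with $\gamma \in F^{\times}$ are dense in
$\R$. We may therefore choose $\rho \in F$ with
\[
  \rho\rho' = 1,\qquad \Bigl|\rho - 1 - \frac{57}{80b}\Bigr| < b^{-2}.
\]
Now define
\begin{equation} \label{eq:delta}
  \xi = \frac{19}{10}
  \Bigl(1 + \frac{2\theta}{(1 - \theta)(1 - \alpha_{2})}\Bigr),\qquad
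  \delta = \frac{\xi^{2}}{\rho - 81/100}.
\end{equation}

\begin{lemma} \label{lem:equal}
  \mbox{}
  \begin{enumerate}
    \item[(a)] The number $\delta$ is totally positive, and
      \[
        \delta = 19\Bigl(1 - \frac{15}{4b}\Bigr) + O(b^{-2}),\qquad
        \delta' = 19\Bigl(1 - \frac{1}{4b}\Bigr) + O(b^{-2}).
      \]
      In particular $\mu_{0} = R^{2} + O(1/b)$.
    \item[(b)] The corner $(-,-)$ of $P_{2}$ at time $2$ and the corner
      $(0,0)$ of $P_{3}$ at time $0$ both have value exactly $\mu_{0}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) From $\theta' = 1/\theta$ and $\alpha_{2}' = -1/\beta_{2}$ we get
  \[
    \xi' = \frac{19}{10}
    \Bigl(1 - \frac{2\beta_{2}}{(1 - \theta)(1 + \beta_{2})}\Bigr).
  \]
  Up to errors $O(b^{-2})$, we therefore have $\xi^{2} = 361/100$ and
  $\xi'^{2} = (361/100)(1 - 4/b)$. To the same accuracy,
  $\rho - 81/100$ and $\rho' - 81/100$ equal $(19/100)(1 + 15/(4b))$ and
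  $(19/100)(1 - 15/(4b))$. Division gives the two formulas.

  (b) Compare~\eqref{eq:P2} with~\eqref{eq:P1}. The formulas for $\xi$ and
  $\xi'$ give
  \[
    \frac{Q(u^{*})}{Q(u_{2})} = \frac{\xi^{2}}{\delta} + \frac{81}{100}
    = \rho,\qquad
    \frac{Q'(s^{*})}{Q'(s_{2})} = \frac{\xi'^{2}}{\delta'} + \frac{81}{100}
    = \rho',
  \]
  and $\rho\rho' = 1$. The corner of $P_{3}$ has
  $u_{0} = (1 + \alpha_{0})\kappa_{0}$ and
  $s_{0} = (1 - \beta_{0})\kappa_{0}$. Since $\alpha_{0} = \beta_{2}$ and
  $\beta_{0} = \alpha_{2}$, its value~\eqref{eq:value} is the same as that
  of~\eqref{eq:P1}.
\end{proof}

\subsection{The scores} \label{sec:scores}
The next lemma shows that only coded points can be extremal, and that only
their corners need to be examined.

\begin{lemma} \label{lem:reduce}
  \mbox{}
  \begin{enumerate}
    \item[(a)] A point $x$ with $\mu(x) \geq \mu_{0}$ has a code whose
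      digits are bounded by an absolute constant.
    \item[(b)] If $x$ has such a code, then each representative $p$ of $x$
      with $\cN(p) \leq \mu_{0}$ is a corner at some time.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Fix $k$, and lift $x_{k}$ and $x_{k-1}$ to points $p_{k}$ and
  $p_{k-1}$ of the Voronoi cell. Then
  \[
    R^{2} + O(1/b) = \mu_{0} \leq \cN(p)
    = Q_{0}(p_{k})\,Q_{0}(p_{k-1}) + O(1/b).
  \]
  Both factors are at most $R$, so $Q_{0}(p_{k}) = R + O(1/b)$. The cell
  is a polygon inscribed in the ellipse $Q_{0} = R$. Hence $p_{k}$ is
  within $O(1/b)$ of a vertex. Thus
  $x_{k} = \sigma_{k}(\kappa_{0} + e_{k}) + \Gamma$ with
  $e_{k} = O(1/b)$, and~\eqref{eq:digits} gives $d_{k} = O(1)$.

  (b) Write $|v| = Q_{0}(v)^{1/2}$. We have $|p_{k}|^{2} \geq R - O(1/b)$
  for all $k$, and
  $p_{k} = (u_{k} - \alpha_{k}s_{k})/(1 + \alpha_{k}\beta_{k})$. If
  $u_{0}$ or $s_{0}$ were zero, then $p_{k}$ would tend to $0$ in one
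  direction. So neither is zero, and $|p_{k}| \to \infty$ in both
  directions. Choose $k$ with $|p_{k}|$ least. Then $|u_{k+1}|$ and
  $|s_{k}|$ agree with $|p_{k+1}|$ and $|p_{k-1}|$ up to factors
  $1 + O(1/b)$. As $u_{k} = \alpha_{k}u_{k+1}$, we get
  \[
    \cN(p)^{1/2} = \frac{|p_{k-1}|\,|p_{k+1}|}{a_{k}}\,(1 + O(1/b)).
  \]
  Let $r$ be the smaller of $|p_{k-1}|$ and $|p_{k+1}|$.
  By~\eqref{eq:recurrence}, the larger is at least $a_{k}|p_{k}| - r$, and
  so it is also at least $a_{k}|p_{k}|/2$. The second bound shows that
  $r = O(1)$. The first then gives $r|p_{k}| \leq R + O(1/b)$. Hence both
  $r^{2}$ and $|p_{k}|^{2}$ equal $R + O(1/b)$. Since the $\kappa_{i}$ are
  the only shortest vectors of $\kappa_{0} + \Gamma$, the representative
  $p$ is a corner at time $k$ or $k + 1$.
\end{proof}

We now compute the values of the corners to first order. Let
$\langle\,,\rangle$ be the inner product of $Q_{0}$, and put
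$\ell_{i}(d) = 2\langle\kappa_{i},d\rangle$. For $d = (X,Y)$,
\[
  \ell_{0}(d) = 20Y,\qquad \ell_{\pm}(d) = \pm 2X - 18Y.
\]
Call an even time $k$ \emph{low} if $k \equiv 0 \pmod{4}$ and
$\tau_{k} = 1$, or if $k \equiv 2 \pmod{4}$ and $\tau_{k} = -1$. Call the
other even times \emph{high}. The \emph{score} of the corner $(i,j)$ at
time $k$ is
\begin{equation} \label{eq:score}
  \Phi_{k}(i,j) = c_{k}(i,j) + \omega_{k}\ell_{i}(d_{k})
  + \omega_{k-1}\ell_{j}(d_{k-1}),
\end{equation}
where $c_{k}(i,j)$ is given by the following table.
\begin{center}
  \begin{tabular}{lccccc}
    \toprule
    time & $(0,0)$ & $(\pm,0)$ & $(0,\pm)$ & $(\pm,\pm)$ & $(\pm,\mp)$ \\
    \midrule
    low  & $0$     & $31/4$    & $17/4$    & $4$         & $24/5$ \\
    odd  & $40/19$ & $445/76$  & $179/76$  & $116/19$    & $116/19$ \\
    high & $80/19$ & $301/76$  & $35/76$   & $156/19$    & $704/95$ \\
    \bottomrule
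  \end{tabular}
\end{center}

\begin{lemma} \label{lem:score}
  A corner of positive score has value greater than $\mu_{0}$, and a
  corner of negative score has value less than $\mu_{0}$.
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:equal}(a),
  \[
    Q(\kappa_{\pm}) - Q(\kappa_{0}) = 1 - \frac{\delta}{19}
    = \frac{15}{4b} + O(b^{-2}),\qquad
    Q'(\kappa_{\pm}) - Q'(\kappa_{0}) = \frac{1}{4b} + O(b^{-2}).
  \]
  Up to errors $O(b^{-2})$, the vectors~\eqref{eq:corner} are
  $\kappa_{i} + (d_{k} + \tau_{k}\kappa_{j})/a_{k}$ and
  $\kappa_{j} + (d_{k-1} - \tau_{k}\kappa_{i})/a_{k-1}$. So the value of
  the corner is $Q(\kappa_{0})Q'(\kappa_{0}) + (R/b)\Psi + O(b^{-2})$,
  where
  \[
    \Psi = \tfrac{15}{4}\,\mathbf{1}_{i \neq 0}
    + \tfrac{1}{4}\,\mathbf{1}_{j \neq 0}
    + \tau_{k}(\omega_{k} - \omega_{k-1})\,\ell_{i}(\kappa_{j})
    + \omega_{k}\ell_{i}(d_{k}) + \omega_{k-1}\ell_{j}(d_{k-1}).
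  \]
  The factor $\tau_{k}(\omega_{k} - \omega_{k-1})$ is $-1/5$, $0$, or
  $1/5$ at low, odd, or high times, respectively. The number
  $\ell_{i}(\kappa_{j})$ is $200/19$ if $i = j$, it is $-180/19$ if
  exactly one index is $0$, and it is $124/19$ otherwise. For the corner
  that defines $\mu_{0}$ we have $\Psi = -40/19$, and the table has been
  chosen so that $\Phi_{k}(i,j) = \Psi + 40/19$. Therefore the value is
  \[
    \mu_{0} + \frac{R}{b}\,\Phi_{k}(i,j) + O(b^{-2}).
  \]
  All scores lie in $\frac{1}{380}\Z$, so the lemma follows when $n$ is
  large.
\end{proof}

\section{Extremal and nearly extremal points} \label{sec:extremal}
We first show that $\mu_{0}$ is the maximum of $\mu$. We then exhibit
points whose minima tend to $\mu_{0}$ from below.

\subsection{The possible codes} \label{sec:codes}

\begin{lemma} \label{lem:codes}
  Suppose that all scores of a coded point are nonnegative. Then there is
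  a $k_{0}$, equal to $\pm\infty$ or to an integer congruent to $3$ modulo
  $4$, with the following properties.
  \begin{enumerate}
    \item[(a)] We have $\tau_{k} = -1$ for $k \leq k_{0}$ and
      $\tau_{k} = 1$ for $k > k_{0}$.
    \item[(b)] If $k_{0}$ is finite, then $d_{k_{0}} = (\pm 1,1/19)$.
    \item[(c)] If $4j + 1 < k_{0}$, then $d_{4j+1} = (2r_{j},0)$ with
      $r_{j} \in \{0,1,-1\}$.
    \item[(d)] All other digits are zero.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Since $9\ell_{0} + 5\ell_{+} + 5\ell_{-} = 0$, each digit makes some
  $\ell_{i}$ nonpositive. The digit $d_{k} = (X,Y)$ occurs in the scores
  at the times $k$ and $k + 1$. One of these times is odd, and the entries
  in the odd row of the table are less than $7$. Choosing the index that
  belongs to the other digit so that its contribution is nonpositive, we
  find that $\ell_{i}(d_{k}) > -7$ for all $i$. That is,
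  \[
    20Y > -7,\qquad 2|X| + 18Y < 7.
  \]
  By~\eqref{eq:coset}, the digit is therefore of one of the four kinds
  below, where $f = \min\{\ell_{+},\ell_{-}\}$.
  \begin{center}
    \begin{tabular}{lllcc}
      \toprule
      kind & signs & $d_{k}$ & $\ell_{0}(d_{k})$ & $f(d_{k})$ \\
      \midrule
      zero  & $\tau_{k} = \tau_{k+1}$ & $(0,0)$ & $0$ & $0$ \\
      slide & $\tau_{k} = \tau_{k+1}$ & $(\pm 2,0)$ & $0$ & $-4$ \\
      rise  & $\tau_{k} < \tau_{k+1}$ & $(X,1/19)$, $X$ odd
            & $20/19$ & $\leq -56/19$ \\
      fall  & $\tau_{k} > \tau_{k+1}$ & $(X,-1/19)$, $X$ odd
            & $-20/19$ & $\leq -20/19$ \\
      \bottomrule
    \end{tabular}
  \end{center}
  Two rises cannot be adjacent, and neither can two falls. The corners
  $(0,\pm)$ give
  \begin{equation} \label{eq:test}
    c_{k}(0,\pm) + \omega_{k}\ell_{0}(d_{k})
    + \omega_{k-1}f(d_{k-1}) \geq 0\qquad(k \in \Z).
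  \end{equation}

  Let $d_{k-1}$ be a rise. Then $\ell_{0}(d_{k}) \leq 0$. Since $56/19$
  exceeds both $179/76$ and $35/76$, inequality~\eqref{eq:test} forces $k$
  to be low. As $\tau_{k} = 1$, this means that $k \equiv 0 \pmod{4}$. The
  same inequality gives $d_{k-1} = (\pm 1,1/19)$. It also shows that
  $d_{k}$ is not a fall, because
  \[
    \frac{17}{4} - \frac{20}{19} - \frac{6}{5}\cdot\frac{56}{19}
    = -\frac{129}{380}.
  \]

  Suppose that there is a fall. It is one of $d_{k-1}$ and $d_{k}$ for
  some even $k$. By the preceding paragraph, the other of these two digits
  is zero or a slide. If $k$ is low, then
  $\Phi_{k}(0,0) \leq -20/19$. If $k$ is high, then the left side
  of~\eqref{eq:test} is at most $35/76 - 20/19 < 0$. Hence there are no
  falls, and (a) and (b) follow.

  Finally, let $d_{k-1}$ be a slide. If $d_{k}$ were a rise, then $k$
  would be odd, and the left side of~\eqref{eq:test} would be at most
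  $179/76 + 24/19 - 4 < 0$. So $\ell_{0}(d_{k}) = 0$, and
  $c_{k}(0,\pm) \geq 4\omega_{k-1}$. This requires $k$ to be low and
  $\omega_{k-1} = 1$. Thus $k \equiv 2 \pmod{4}$ and $\tau_{k} = -1$,
  which gives (c) and (d).
\end{proof}

\subsection{The maximum} \label{sec:maximum}

\begin{proposition} \label{prop:maximum}
  The maximum of $\mu$ is $\mu_{0}$. It is taken at the rational point
  $P_{1}$, and the set of points at which it is taken is countable.
\end{proposition}
\begin{proof}
  The scores of $P_{1}$ are entries of the table. The only ones that are
  not positive belong to the corners $(0,0)$ at low times, which have
  value $\mu_{0}$. So $\mu(P_{1}) = \mu_{0}$ by
  Lemmas~\ref{lem:reduce}(b) and~\ref{lem:score}.

  Now let $\mu(x) \geq \mu_{0}$. By Lemmas~\ref{lem:reduce}(a)
  and~\ref{lem:score}, the point $x$ has a code as in
  Lemma~\ref{lem:codes}. We claim that
  \begin{equation} \label{eq:persist}
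    r_{j} \neq 0 \text{ and } 4j + 5 < k_{0}
    \quad\Longrightarrow\quad r_{j+1} = r_{j}.
  \end{equation}
  The reflection $X \mapsto -X$ preserves $\Gamma$, $Q$, $Q'$, and
  $\kappa_{0}$. Using it and a shift of time, we may assume that $j = 0$
  and $r_{0} = 1$. All $U_{k}$ and $S_{k}$ are $O(1/b)$,
  so~\eqref{eq:period} gives
  \begin{align*}
    U_{2} - U^{*} &= \theta\,(2 - 2r_{1},\,0) + \theta(U_{6} - U^{*})
    = \theta\,(2 - 2r_{1},\,0) + O(\theta/b), \\
    S_{2} - S^{*} &= \theta(S_{-2} - S^{*}) = O(\theta/b).
  \end{align*}
  The first coordinate of $u^{*}$ is $-1 + O(1/b)$. By
  Lemma~\ref{lem:equal}(b), the corner $(-,-)$ of $x$ at time $2$
  therefore has the value
  \[
    \mu_{0} - 4R\,\theta\,(1 - r_{1}) + O(\theta/b).
  \]
  This is less than $\mu_{0}$ unless $r_{1} = 1$, which proves the claim.

  By~\eqref{eq:persist}, the sequence $(r_{j})$ changes its value at most
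  once. So only countably many codes are possible. It remains to show that
  $\mu(x) \leq \mu_{0}$. If $k_{0} < \infty$, then the code of $x$ agrees
  with that of $P_{3}$ for all large $k$. If $k_{0} = \infty$, then for
  all large $k$ it agrees with the code of $P_{1}$, of $P_{2}$, or of the
  reflection of $P_{2}$. Each of these periodic points has a corner of
  value $\mu_{0}$ in every period. By~\eqref{eq:US}, the values of the
  corresponding corners of $x$ tend to $\mu_{0}$ as $k \to \infty$.
\end{proof}

\subsection{Points just below the maximum} \label{sec:below}
For an integer $h \geq 1$, let $x^{(h)}$ be the point whose code has the
form described in Lemma~\ref{lem:codes}, with
\[
  k_{0} = 4h + 3,\qquad d_{k_{0}} = \Bigl(1,\frac{1}{19}\Bigr),\qquad
  r_{j} =
  \begin{cases}
    0 & \text{if } j < 0, \\
    1 & \text{if } 0 \leq j \leq h.
  \end{cases}
\]
Its orbit comes from $P_{1}$, follows $P_{2}$ for about $h$ periods, and
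tends to $P_{3}$, up to sign.

\begin{proposition} \label{prop:below}
  For every $h \geq 1$,
  \[
    (1 - \theta^{2h})\,\mu_{0} \leq \mu(x^{(h)}) < \mu_{0}.
  \]
\end{proposition}
\begin{proof}
  We first find the scores. No two nonzero digits are adjacent. For the
  indices $0$, $+$, $-$, a slide contributes $0$, $4$, $-4$
  to~\eqref{eq:score}, and the rise contributes $24/19$, $24/19$,
  $-336/95$. Note that $336/95 < 4$. Each nonzero digit occurs through the
  index $i$ at an odd time and through the index $j$ at a low time. The
  table now shows that all scores are positive, except for the zero scores
  of the following corners:
  \begin{enumerate}
    \item[(1)] $(0,0)$ at the times $k \geq 4h + 8$ with
      $k \equiv 0 \pmod{4}$,
    \item[(2)] $(0,0)$ at the times $4j + 2$ with $0 \leq j \leq h$,
    \item[(3)] $(-,-)$ at the times $4j + 2$ with $0 \leq j \leq h$,
    \item[(4)] $(0,0)$ at the times $4j + 2$ with $j < 0$.
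  \end{enumerate}
  By Lemmas~\ref{lem:reduce}(b) and~\ref{lem:score}, it is enough to
  examine these. We show that the corners in (1), (2), and (3) have values
  greater than $\mu_{0}$, and then we compute the values in (4).

  Equations~\eqref{eq:US} and~\eqref{eq:period} give $U_{k} = 0$ for
  $k > k_{0}$, $S_{k} = 0$ for $k \leq 1$, and
  \begin{equation} \label{eq:middle}
    \begin{gathered}
      U_{4h+2} = -\alpha_{2}\alpha_{3}\Bigl(1,\frac{1}{19}\Bigr),\qquad
      U_{4j+2} - U^{*} = \theta^{h-j}(U_{4h+2} - U^{*})
      \quad(-1 \leq j \leq h), \\
      S_{4j+2} = \bigl(2\beta_{2}(1 + \theta + \cdots + \theta^{j}),\,0\bigr)
      \quad(0 \leq j \leq h).
    \end{gathered}
  \end{equation}
  Since $\theta = O(b^{-4})$, both coordinates of $U_{4h+2} - U^{*}$ are
  negative. Let $y = \frac{10}{19}(1 - \alpha_{2})$, so that the vector
  $u_{2}$ in~\eqref{eq:P1} is $(0,y)$.

  (1) The second coordinate of $S_{4h+4}$ is $\beta_{0}/19$, and
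  $S_{k+4} = \theta S_{k}$ for $k > k_{0}$. Thus
  $u_{k} = (1 + \alpha_{0})\kappa_{0}$, while the second coordinate of
  $s_{k} = (1 - \beta_{0})\kappa_{0} + S_{k}$ is larger than it is for
  $P_{3}$. The value exceeds $\mu_{0}$ by Lemma~\ref{lem:equal}(b).

  (2) We compare with~\eqref{eq:P1}. By~\eqref{eq:middle}, the second
  coordinate of $u_{4j+2}$ is at least $y - \alpha_{2}\alpha_{3}/19$. So
  the factor $Q(u)$ is multiplied by at least
  \[
    1 - \frac{2\alpha_{2}\alpha_{3}}{19y}
    = 1 - \frac{36}{125\,b^{2}} + O(b^{-3}).
  \]
  The second coordinate of $s_{4j+2}$ is unchanged, and its first
  coordinate is at least $2\beta_{2}$. So the factor $Q'(s)$ is multiplied
  by at least
  \[
    1 + \frac{4}{R\,b^{2}} + O(b^{-3})
    = 1 + \frac{95}{125\,b^{2}} + O(b^{-3}).
  \]
  The product of the two multipliers is greater than $1$.

  (3) We compare with~\eqref{eq:P2}. Both coordinates of $u^{*}$ are
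  negative, and so are both coordinates of
  $u_{4j+2} - u^{*} = U_{4j+2} - U^{*}$. The first coordinate of $s^{*}$
  is negative, and $s_{4j+2} - s^{*} = S_{4j+2} - S^{*}$ is a negative
  multiple of $(1,0)$. So both factors in~\eqref{eq:value} increase, and
  the value exceeds $\mu_{0}$ by Lemma~\ref{lem:equal}(b).

  (4) By~\eqref{eq:middle} with $j = -1$, we have $U_{-2} = (-g,-\eta)$,
  where
  \[
    g > 2\theta,\qquad
    \eta = \theta^{h+1}\,\frac{\alpha_{2}\alpha_{3}}{19} > 0.
  \]
  For $j < 0$ put $t = \theta^{-1-j}$. Then $U_{4j+2} = tU_{-2}$ and
  $S_{4j+2} = 0$. Hence the value of the corner, divided by $\mu_{0}$, is
  exactly
  \[
    \frac{t^{2}g^{2} + \delta(y - t\eta)^{2}}{\delta y^{2}}
    = 1 - \frac{2\eta}{y}\,t
    + \frac{g^{2} + \delta\eta^{2}}{\delta y^{2}}\,t^{2}.
  \]
  This is less than $1$ for all small $t > 0$, that is, for all
  sufficiently negative $j$. On the other hand, its minimum over all real
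  $t$ is at least $1 - \delta\eta^{2}/g^{2} \geq 1 - \theta^{2h}$. Both
  inequalities of the proposition follow.
\end{proof}

\section{Fields that are not CM fields} \label{sec:nonCM}
In this section $K$ is a field of unit rank one that is not a CM field,
and $\Lambda$ is any full module in $K$. Call a vector $w \in V$
\emph{tight} if it represents a point of $E$ and $N(w) = M$. Each rational
point of $E$ has a tight representative in $K$.

\subsection{Leaving a periodic point}
The tangency used in \S\ref{sec:below} cannot occur for these fields.

\begin{lemma} \label{lem:side}
  Let $w \in K$ be tight. If $w + (D,0)$ represents a point of $E$ and
  $D \neq 0$, then $K_{1} = \R$ and $D/w_{1} > 0$. The same holds with the
  two coordinates exchanged.
\end{lemma}
\begin{proof}
  Choose $l \geq 1$ with $\eps^{l}w \equiv w \pmod{\Lambda}$. Then
  $w + (\eps_{1}^{-lj}D,0)$ represents a point of $E$ for each $j \geq 0$,
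  and so
  \[
    |1 + \eps_{1}^{-lj}D/w_{1}| \geq 1.
  \]
  If $K_{1} = \R$, a large $j$ gives $D/w_{1} > 0$. Suppose that
  $K_{1} = \C$. If some $\eps_{1}^{k}$ with $k \geq 1$ were real, then
  $\Q(\eps^{k})$ would be a proper subfield of $K$ with a unit of infinite
  order. It would be real quadratic, and $K$ would be a CM field. Hence
  the arguments of the numbers $\eps_{1}^{-lj}$ are dense in the circle.
  For some large $j$, the small number $\eps_{1}^{-lj}D/w_{1}$ has
  argument close to $\pi$, and the inequality fails. For the second
  coordinate, replace $\eps$ by $\eps^{-1}$.
\end{proof}

\begin{proposition} \label{prop:connections}
  \mbox{}
  \begin{enumerate}
    \item[(a)] If there is a connection, then $K$ is real quadratic.
    \item[(b)] No representative of a connection is tight.
    \item[(c)] There are no cycles.
  \end{enumerate}
\end{proposition}
\begin{proof}
  (a) Apply Lemma~\ref{lem:side} to tight representatives of the two ends
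  of the connection, using~\eqref{eq:connection}.

  (b) By (a), the field is real quadratic, and $M \in \Q$ because $E$ has
  a rational point. Suppose that the vector~\eqref{eq:connection} is
  tight, so that $|\tilde{q}_{1}\tilde{p}_{2}| = M$. Conjugation gives
  $|\tilde{q}_{2}\tilde{p}_{1}| = M$, and hence
  $N(\tilde{p})N(\tilde{q}) = M^{2}$. Each factor is at least $M$, so
  $\tilde{p}$ is tight and $|\tilde{q}_{1}| = |\tilde{p}_{1}|$. Since
  $\Delta \neq 0$, we get $\Delta_{1} = -2\tilde{p}_{1}$. This contradicts
  Lemma~\ref{lem:side}.

  (c) Suppose that there is a cycle. We go around it repeatedly, moving
  each connection by a power of $T$ so that it starts at the end of the
  preceding one. Some point must recur. So there is a periodic sequence
  $(p^{i})_{i \in \Z}$ of periodic points, with a periodic choice of
  connections from $p^{i}$ to $p^{i+1}$. Let $\Delta^{i} \in K$ be the
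  corresponding differences in~\eqref{eq:connection}. After replacing
  $\eps$ by a power, we may assume that $T$ fixes every $p^{i}$.

  Let $L$ be a large integer. For $(i - 1)L < t \leq iL$ put
  \begin{equation} \label{eq:closed}
    z_{t} = p^{i} + \Bigl(\,\sum_{j \geq i}\eps_{1}^{t-jL}\Delta^{j}_{1},\
    -\sum_{j < i}\eps_{2}^{t-jL}\Delta^{j}_{2}\Bigr).
  \end{equation}
  Since $p^{i} + (\Delta^{i}_{1},0) = p^{i+1} - (0,\Delta^{i}_{2})$ on the
  torus, we have $z_{t+1} = Tz_{t}$ for all integers $t$. This orbit is
  periodic, and its minimum is at most $M$. By~\eqref{eq:balance}, some
  $z_{t(L)}$ has a representative $w^{L}$ with $N(w^{L}) \leq M$ and
  $\|w^{L}\| \leq C_{0}$. Let $L \to \infty$ along a subsequence on which
  $w^{L}$ has a limit $w$. By periodicity we may assume that the index $i$
  belonging to $t(L)$ is constant.

  If the distance from $t(L)$ to $L\Z$ is bounded along a further
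  subsequence, then $w$ represents a connection and $N(w) \leq M$,
  contrary to (b). Otherwise $w$ is a tight representative of $p^{i}$, and
  for large $L$ the difference $w^{L} - w$ is the vector in parentheses
  in~\eqref{eq:closed}. The terms with $j = i$ and $j = i - 1$ dominate
  the two sums. So the coordinates of $w^{L} - w$ have the signs of
  $\Delta^{i}_{1}$ and $-\Delta^{i-1}_{2}$. By Lemma~\ref{lem:side}, these
  are the signs of $w_{1}$ and $w_{2}$. Hence $N(w^{L}) > N(w) = M$, a
  contradiction.
\end{proof}

\subsection{The structure of the extremal set}

\begin{proposition} \label{prop:structure}
  If $E$ is countable, or if $M$ is isolated, then every point of $E$ is
  periodic or is a connection.
\end{proposition}
\begin{proof}
  It suffices to show that $E$ has no infinite chain transitive subset,
  since both limit sets of each point of $E$ are then periodic orbits.
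  Suppose that $Y$ is such a subset.

  Assume first that $M$ is isolated. If the orbit of $x$ stays within
  distance $r$ of $E$, then $m(x) \geq M - O(r)$ by~\eqref{eq:balance}. So
  $x \in E$ if $r$ is small. Take a very small $r$ and an $r$-chain in $Y$
  from a point to itself, and repeat it periodically. The resulting
  sequence is shadowed by a periodic orbit $O \subset E$. Choose
  $y \in Y \setminus O$. By expansivity, some finite segment of the orbit
  of $y$ is not shadowed by any point of $O$. Using $r$-chains in $Y$,
  insert this segment once into the periodic sequence. The orbit that
  shadows the new sequence lies in $E$, is different from $O$, and tends
  to $O$ in both directions. This gives a cycle, contrary to
  Proposition~\ref{prop:connections}(c).

  Assume now that $E$ is countable. A decreasing intersection of infinite
  chain transitive sets cannot be a periodic orbit, because such an orbit
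  has a neighborhood containing no other full orbit. So, by Zorn's lemma,
  we may take $Y$ minimal among the infinite chain transitive subsets of
  $E$. A nonempty countable compact set has an isolated point. Applying
  this to a minimal closed invariant subset of $Y$ shows that $Y$ contains
  a periodic orbit.

  Let $O$ be any periodic orbit in $Y$. Take $r$-chains in $Y$ that start
  on $O$ and leave a fixed small closed neighborhood of $O$. Let $y$ be a
  limit, as $r \to 0$, of their last points before the first exit. Then
  $y \notin O$, and the backward orbit of $y$ stays in the neighborhood
  and hence tends to $O$. The forward limit set of $y$ is a periodic orbit
  or is $Y$. In the second case $y$ is recurrent and not periodic, so the
  closure of its orbit has no isolated point, which is impossible.
  Therefore $y$ is a connection from $O$ to a periodic orbit in $Y$.

  Repeating this step gives periodic orbits $O_{0},O_{1},\ldots$ in $Y$,
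  each connected to the next within $Y$. They are distinct by
  Proposition~\ref{prop:connections}(c). Join longer and longer segments
  of the connecting orbits to form a sequence $(y_{k})$ of distinct points
  of $Y$ that satisfies $\dist(Ty_{k},y_{k+1}) \to 0$ and whose $i$th
  segment passes within $2^{-i}$ of every point of $O_{i}$. Its limit set
  is chain transitive. This set is not a periodic orbit, since that orbit
  would equal $O_{i}$ for all large $i$. By minimality it is $Y$. But then
  $Y$ has no isolated point, a contradiction.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $K$ and $\Lambda$ be as in \S\ref{sec:modules}. Recall that $\mu$ is
  a constant multiple of $m$. By Proposition~\ref{prop:maximum}, the set
  $E$ is countable and contains a rational point. By
  Proposition~\ref{prop:below}, the numbers $m(x^{(h)})$ are less than $M$
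  and tend to $M$. So $M$ is not isolated.

  It remains to see that infinitely many fields occur. The shift by four
  steps in~\eqref{eq:recurrence} has the eigenvalues $\theta^{\pm 1}$ and
  the trace $t = a^{2}b^{2} + (a + b)^{2} + 2$. Thus
  $F = \Q(\sqrt{(t - 2)(t + 2)})$, where
  \[
    t - 2 = n^{2}\bigl((10830n)^{2} + 209^{2}\bigr).
  \]
  For each prime $q > 19$ with $q \equiv 1 \pmod{4}$, there are
  arbitrarily large $n$ for which $q$ divides the second factor exactly
  once. Then $q$ does not divide $n(t + 2)$, so $q$ ramifies in $F$. Hence
  no finite set of fields contains all the examples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
  If $M$ is isolated, then $E$ is countable by
  Proposition~\ref{prop:structure}. Conversely, let $E$ be countable. By
  the same proposition, $E$ contains a rational point, and so $M \in \Q$.
  By Proposition~\ref{prop:connections}(b), every tight vector lies in
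  $K$.

  Suppose that $m(x^{j}) < M$ and $m(x^{j}) \to M$.
  By~\eqref{eq:balance}, we may assume that $x^{j}$ has a representative
  $w^{j}$ with $N(w^{j}) < M$ and that $w^{j} \to w$. By upper
  semicontinuity $w$ is tight, and so $w \in K$. Passing to a subsequence,
  and exchanging the two places and inverting $\eps$ if necessary, we may
  assume that $|w^{j}_{1}| < |w_{1}|$ for all $j$. Put
  $D^{j} = w^{j} - w$, and let $l$ be the period of $w + \Lambda$. Choose
  $k_{j} \in l\Z$ with
  \[
    1 \leq |\eps_{1}^{k_{j}}D^{j}_{1}| < |\eps_{1}|^{l}.
  \]
  Then $k_{j} \to \infty$. Along a subsequence, the representatives
  $w + \eps^{k_{j}}D^{j}$ of $T^{k_{j}}x^{j}$ converge to a vector
  $w + (D,0)$ with $D \neq 0$, and this vector represents a point of $E$.
  By Lemma~\ref{lem:side}, $K_{1} = \R$ and $D/w_{1} > 0$. But
  $|w^{j}_{1}| < |w_{1}|$ gives $D^{j}_{1}/w_{1} < 0$, a contradiction. So
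  $M$ is isolated.

  If $K$ has a complex place, then all points of $E$ are rational, by
  Propositions~\ref{prop:structure} and~\ref{prop:connections}(a). If
  there were infinitely many, they would accumulate at a rational point
  $w + \Lambda$. The rescaling in the last paragraph would then produce a
  point $w + (D,0)$ of $E$ with $D \neq 0$, and such a point is not
  rational. Hence $E$ is finite.
\end{proof}

The last proof uses an idea familiar from the theory of piecewise affine
maps, namely that a measure of large entropy seldom comes very close to a
boundary of smaller entropy (see Buzzi~\cite{Buzzi}).

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
  Number the places so that $K_{1} = \R$, and let
  $\lambda = |\eps_{2}|^{-1}$. Then
  $\lambda \leq \eps_{1} \leq \lambda^{2}$. Let $H$ be the image in the
  torus of the compact set
  \[
    \{w \in V \colon \|w\| \leq C_{0} + 1,\ N(w) = M\}.
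  \]
  We show that the topological entropy $h$ of $T$ on $E$ is zero. Suppose
  that $h > 0$. Since $T$ is expansive, $E$ carries an ergodic invariant
  probability measure $\nu$ of entropy $h$. Say that two points are
  \emph{$r$-close} on an interval of times if their orbits are within
  distance $r$ at each of these times. By the local entropy theorem of
  Brin and Katok~\cite{BK}, applied to $T$ and $T^{-1}$, there are an
  arbitrarily small $r > 0$, an integer $j_{0}$, and a set $G$ with
  $\nu(G) > 0$ that have the following property. If $x \in G$ and
  $j \geq j_{0}$, then the points that are $r$-close to $x$ on $[0,2j]$
  have measure at most $e^{-0.95h \cdot 2j}$, and the same is true for
  $[-2j,0]$.

  For $j \geq 1$ let
  $B_{j} = \{x \in E \colon \dist(T^{j}x,H) \leq \lambda^{-j/2}\}$. Divide
  $E$ into $O(e^{1.05hj})$ pieces, in each of which any two points are
  $r$-close on $[0,j]$. For $x \in B_{j}$, the point $T^{j}x$ has a
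  bounded representative $w(x)$ with
  $N(w(x)) = M + O(\lambda^{-j/2})$. Divide the intersection of $B_{j}$
  with each piece into a bounded number of parts, on each of which $w(x)$
  varies by at most $r$. On one part, $w_{2}(x)$ varies by at most
  $r\lambda^{-j}$. Since $w_{1}(x)$ is real and of constant sign, the
  estimate for the norm shows that it varies by
  $O(\lambda^{-j/2}) = O(\eps_{1}^{-j/4})$. After one more bounded
  subdivision, the points of a part are therefore $r$-close on
  $[0,5j/4]$. Subdividing for the remaining times, we cover $B_{j}$ by
  $O(e^{1.05h \cdot 7j/4})$ sets whose points are $r$-close on $[0,2j]$.

  Since $1.05 \cdot 7/4 < 0.95 \cdot 2$, the measures of $G \cap B_{j}$
  and of $G \cap T^{2j}B_{j}$ are summable. By the Borel--Cantelli lemma,
  almost every $x \in G$ satisfies
  $\dist(T^{j}x,H) > \lambda^{-|j|/2}$ for all but finitely many
  $j \in \Z$. Ergodicity then gives $\nu(H) = 0$. Hence there are $c > 0$
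  and a set $G'$ of positive measure such that
  \[
    \dist(T^{j}x,H) \geq c\,\lambda^{-|j|/2}\qquad(x \in G',\ j \in \Z).
  \]

  By Poincar\'e recurrence, there are $x \in G'$ and $l \geq 1$ with
  $T^{l}x \in G'$ and with $d = \dist(x,T^{l}x)$ as small as we please.
  The closing lemma~\cite{KH} gives a point $z$ with $T^{l}z = z$ and
  \[
    \dist(T^{j}x,T^{j}z) = O\bigl(d\,\lambda^{-\min\{j,\,l-j\}}\bigr)
    \qquad(0 \leq j \leq l).
  \]
  For small $d$, this is less than both $1$ and $\dist(T^{j}x,H)$. The
  point $z$ is rational and $m(z) \leq M$. So, by~\eqref{eq:balance}, some
  $T^{j}z$ with $0 \leq j < l$ has a representative $w$ with
  $N(w) \leq M$ and $\|w\| \leq C_{0}$. The nearest representative of
  $T^{j}x$ has norm at least $M$. The segment between the two contains a
  vector of norm $M$, which gives
  $\dist(T^{j}x,H) \leq \dist(T^{j}x,T^{j}z)$. This contradiction shows
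  that $h = 0$.

  It follows that $E$ is covered by $e^{o(j)}$ sets whose points are
  $r$-close on $[-j,j]$, for a fixed small $r$. These sets have diameter
  $O(\lambda^{-j})$, so $E$ has Hausdorff dimension zero.
\end{proof}

\section{Open problems} \label{sec:questions}
The choice of $\delta$ in~\eqref{eq:delta} uses rational points on a
conic, and it imposes no integrality condition. It therefore does not
reach the ring of integers.

\begin{question}
  Is there a quartic CM field $K$ for which $M(\mathcal{O}_{K})$ is not
  isolated?
\end{question}

The points $x^{(h)}$ are not rational, and Lemma~\ref{lem:codes} allows no
return from $P_{3}$ to $P_{1}$ with which to close their orbits.

\begin{question}
  Can $M(\Lambda)$ be a limit of smaller values of $m$ at rational points?
\end{question}

By Theorem~\ref{thm:countable}, the conjecture of Barnes and
Swinnerton-Dyer on the first minimum is equivalent to a negative answer to
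our last question. Moreira~\cite{Moreira} proved that the analogous
extremal value for a typical function on a horseshoe comes from a periodic
orbit, but his theorem does not apply to a prescribed function such as the
norm.

\begin{question}
  Can a full module in a real quadratic field have an uncountable extremal
  set?
\end{question}

\begin{thebibliography}{99}

\bibitem{BSD1} E.~S. Barnes and H.~P.~F. Swinnerton-Dyer,
\emph{The inhomogeneous minima of binary quadratic forms (I)},
Acta Math. \textbf{87} (1952), 259--323.

\bibitem{BSD2} E.~S. Barnes and H.~P.~F. Swinnerton-Dyer,
\emph{The inhomogeneous minima of binary quadratic forms (II)},
Acta Math. \textbf{88} (1952), 279--316.

\bibitem{BSD3} E.~S. Barnes and H.~P.~F. Swinnerton-Dyer,
\emph{The inhomogeneous minima of binary quadratic forms (III)},
Acta Math. \textbf{92} (1954), 199--234.

\bibitem{BK} M.~Brin and A.~Katok, \emph{On local entropy},
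Geometric Dynamics, Lecture Notes in Math. \textbf{1007}, Springer, 1983,
30--38.

\bibitem{Buzzi} J.~Buzzi,
\emph{Maximal entropy measures for piecewise affine surface
homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{29} (2009),
1723--1763.

\bibitem{Cardon} D.~A. Cardon,
\emph{The exact Euclidean window of $\Z[\sqrt{14}]$}, arXiv:2610.24309.

\bibitem{CL} S.~Cavallar and F.~Lemmermeyer, \emph{Euclidean windows},
LMS J. Comput. Math. \textbf{3} (2000), 336--355.

\bibitem{Cerri} J.-P. Cerri,
\emph{Inhomogeneous and Euclidean spectra of number fields with unit rank
strictly greater than $1$}, J. Reine Angew. Math. \textbf{592} (2006),
49--62.

\bibitem{Godwin} H.~J. Godwin,
\emph{On a conjecture of Barnes and Swinnerton-Dyer},
Proc. Cambridge Philos. Soc. \textbf{59} (1963), 519--522.

\bibitem{HSZ} M.~W. Hirsch, H.~L. Smith, and X.-Q. Zhao,
\emph{Chain transitivity, attractivity, and strong repellors for
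semidynamical systems}, J. Dynam. Differential Equations \textbf{13}
(2001), 107--131.

\bibitem{KH} A.~Katok and B.~Hasselblatt,
\emph{Introduction to the Modern Theory of Dynamical Systems},
Cambridge University Press, 1995.

\bibitem{McGown} K.~J. McGown,
\emph{On the $S$-Euclidean minimum of an ideal class}, arXiv:1304.1815.

\bibitem{Moreira} C.~G. Moreira,
\emph{On the minima of Markov and Lagrange dynamical spectra},
Ast\'erisque \textbf{415} (2020), 45--57.

\bibitem{Pinner} C.~G. Pinner,
\emph{More on inhomogeneous Diophantine approximation},
J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 539--557.

\bibitem{Ramsey} N.~Ramsey,
\emph{Some symbolic dynamics in real quadratic fields with applications to
inhomogeneous minima}, arXiv:2206.12345.

\bibitem{ShapiraWang} U.~Shapira and Z.~Wang,
\emph{Remarks on Euclidean minima}, J. Number Theory \textbf{137} (2014),
93--121.

\end{thebibliography}

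\end{document}
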